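\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cc}{{\mathsf c}}
\newcommand{\dc}{\partial_{\mathsf c}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sX}{\mathscr X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fW}{\mathfrak W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

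\title{A Short Proof of Time-Periodic Bifurcation for a Sphere\\ Moving under Gravity in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Galdi's criterion for Hopf bifurcation from the steady free fall of a sphere in an unbounded viscous liquid. The motion of body and liquid is written as one quadratic equation for a field on the whole space. Its linearization is inverted one frequency at a time, and existence, analyticity, uniqueness and parity of the periodic branch then follow from the implicit function theorem. We also correct an index count in the original formulation, where the direction of the mean velocity of the sphere is prescribed, and determine its effect on the statement.
\end{abstract}

\noindent{\bf Keywords.} Navier--Stokes Equations; Free Fall; Exterior Domain; Hopf Bifurcation.
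\medskip

\noindent{\bf AMS Subject Classification.} 35Q30, 35B32, 76D05, 74F10.

\section*{Introduction}
A sphere released in a viscous liquid settles into a steady fall if the Galilei number $\lambda$ is moderate, and begins to oscillate when $\lambda$ passes a threshold \cite{JDB}. Classical Hopf theory for the Navier--Stokes equations \cite{JS,CR} does not describe such a transition, because in an exterior domain the linearized operator has $0$ in its essential spectrum. For flow past a fixed body this difficulty was addressed by Babenko \cite{Bab82} and Sazonov \cite{Saz}, and then by Galdi \cite{GaBif,GaArma}, who placed the time average of the solution and its oscillatory part in different spaces.

The freely moving sphere is treated in \cite{G}. The main result there, Theorem 7.1, yields a unique analytic branch of periodic solutions if the steady linearization is injective and a simple, non-resonant eigenvalue crosses the imaginary axis transversally. Its proof verifies the hypotheses of the abstract theorem of \cite{GaBif}, the most demanding being the Fredholm property of the time-periodic linearization. For this, liquid and body are separated. The liquid is handled by a time-periodic maximal regularity theorem for the exterior Oseen problem. The body is handled by six auxiliary flows at each frequency and their matrices of forces and torques. The remaining terms are added by a space-time compactness argument. A similar scheme is used for spring-mounted bodies in \cite{GaSpring,BGG}.

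The purpose of this paper is to show that these steps can be dispensed with. The Stokes operator $A$ of the \emph{coupled} system is symmetric, so that
\[
\|(A-\ii\eta)u\|^2=\|Au\|^2+\eta^2\|u\|^2,\qquad \eta\in\R .
\]
All other linear terms are of lower order, and therefore this identity controls the high frequencies. The finitely many remaining frequencies are exactly what the hypotheses are about. We also give short proofs of the steady-state results that \cite{G} takes from earlier papers, and we use no bifurcation theorem. Beyond general functional analysis and Sobolev inequalities, we quote two classical facts, both also used in \cite{G}: $L^2$ regularity for the steady Stokes problem, and the $L^4$ summability of the basic flow.

Several of the ideas are borrowed. The functional setting is Galdi's. Lemma \ref{lem:X}(b) and Lemmas \ref{lem:O} and \ref{lem:K} are versions of results in \cite{Gafur,GaJMP,G}. Extending the velocity rigidly into the body, and the operator $A$ so obtained, are standard in fluid-structure interaction \cite{Gah,Sil,TT}. Scaling by the amplitude goes back to Hopf and is used in \cite{JS,CR,GaBif}. The closest precedent for our treatment of the periodic operator is the work of Kawanago \cite{Kaw}, who combines a resolvent bound with Parseval's identity, under the assumption that $0$ is in the resolvent set.

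One point of the statement needs care. In \cite{G} the mean velocity of the sphere must keep a fixed direction, which removes two unknowns. The steady linearization has index $0$ if the test functions obey the same constraint, as they do in \cite{GaJMP}, from which \cite{G} quotes this fact. In \cite{G} the constraint on the test functions is omitted, and without it the index is $-2$. We prove the theorem in full in the index-zero formulation, and show that the solutions then satisfy the equations for \emph{all} test functions. We also prove it in the unconstrained formulation when the basic fall is vertical. For an oblique fall the unconstrained formulation is overdetermined and the proof in \cite{G} does not apply. There we obtain uniqueness and parity, but existence only up to two scalar equations; see Remark \ref{rem:last}.

Sections 1 and 2 set up the problem and the function spaces. Section 3 deals with frequency zero and Section 4 with all other frequencies. The main result is Theorem \ref{thm:main} in Section 5. Section 6 concerns the two additional equations just mentioned.

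\section{Formulation of the Problem}
Let $\Omega_0$ be the unit ball of $\R^3$, $\Omega$ its exterior, and $n$ the unit normal pointing out of $\Omega$. Let $\rho_0>0$ be the ratio of the densities of sphere and liquid, and $e_1$ the direction of gravity (its opposite, for a rising sphere). In a frame translating with the sphere, the non-dimensional equations are
\begin{equation}\label{eq:NS}
\begin{gathered}
\partial_tv+\lambda(v-\tau)\cdot\nabla v=\Delta v-\nabla p,\qquad \Div v=0\qquad\text{in }\Omega,\\
v=\tau+\omega\times x\ \text{ on }\partial\Omega,\qquad v\to0\ \text{ as }|x|\to\infty,\\
M\dot\tau+\int_{\partial\Omega}\mathbb Tn=\lambda e_1,\qquad
\mathcal I\dot\omega+\int_{\partial\Omega}x\times\mathbb Tn=0 .
\end{gathered}
\end{equation}
Here $M=4\pi\rho_0/3$, $\mathcal I=8\pi\rho_0/15$, and $\mathbb T=-pI+2\mathbb D(v)$, where $\mathbb D(v)$ is the symmetric gradient.

We extend $v$ to $\Omega_0$ by $\tau+\omega\times x$. The norms $\|\cdot\|_q$ and the $L^2$ product $(\cdot,\cdot)$ always refer to the whole of $\R^3$. Let $\tau_u$ be the average of a field $u$ over $\Omega_0$, and set
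\[
(u,\varphi)_\cH=\int_\Omega u\cdot\varphi+\rho_0\int_{\Omega_0}u\cdot\varphi,\qquad
B(u,v)=(u-\tau_u)\cdot\nabla v,\qquad \langle g,\varphi\rangle=e_1\cdot\tau_\varphi .
\]
Let $\cC$ consist of the solenoidal fields in $C_0^\infty(\R^3)$ that are rigid motions near $\overline{\Omega_0}$. The weak form of \eqref{eq:NS} is
\begin{equation}\label{eq:weak}
(\partial_tv,\varphi)_\cH+(\nabla v,\nabla\varphi)+\lambda(B(v,v),\varphi)=\lambda\langle g,\varphi\rangle,\qquad\varphi\in\cC .
\end{equation}
Indeed, $(\nabla v,\nabla\varphi)=2\int_\Omega\mathbb D(v):\mathbb D(\varphi)$. Moreover the ball contributes nothing to the third term: there $B(v,v)=\omega\times(\omega\times x)$ is a symmetric linear function of $x$, and so is orthogonal in $L^2(\Omega_0)$ to all rigid motions.

Let $\dot H^1=\{u\in L^6(\R^3):\nabla u\in L^2\}$, with norm $\|\nabla u\|_2$. Its dual $\dot H^{-1}$ has norm $\|f\|_{-1}=\||\xi|^{-1}\hat f\|_2$, where $\hat f$ is the Fourier transform. Let $\cV$ be the closure of $\cC$ in $\dot H^1$. A \emph{steady fall} is a time-independent solution $v\in\cV$ of \eqref{eq:weak} with $\tau_v\ne0$. We fix a steady fall $v_\cc$ at $\lambda=\lambda_\cc>0$ and write
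\[
e_\cc=\tau_{v_\cc}/|\tau_{v_\cc}|,\qquad \dc=e_\cc\cdot\nabla,\qquad a=\lambda_\cc|\tau_{v_\cc}|>0 .
\]
The problem is to find the solutions near $v_\cc$ that are $2\pi$-periodic in $s=\zeta t$, with $\zeta>0$ unknown, and whose mean translational velocity is parallel to $e_\cc$.

The two facts from fluid mechanics that we quote are the following.
\begin{itemize}
\item[(F1)] Let $u\in W^{1,2}(\Omega)$ be solenoidal, with a rigid motion as its trace, and let $f\in L^2(\Omega)$. If $\int_\Omega\nabla u:\nabla\varphi=\int_\Omega f\cdot\varphi$ for all solenoidal $\varphi\in C_0^\infty(\Omega)$, then $u\in W^{2,2}(\Omega)$ \cite[Theorems IV.5.1 and V.5.3]{Gab}.
\item[(F2)] Let $v\in L^6(\Omega)$, with $\nabla v\in L^2(\Omega)$ and a rigid motion as its trace, be a weak solution of $\lambda(v-\tau)\cdot\nabla v=\Delta v-\nabla p$, $\Div v=0$, where $\lambda\tau\neq0$. Then $v\in L^4(\Omega)$ \cite{Bab73}, \cite[Theorem X.6.4]{Gab}.
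\end{itemize}
A bar denotes the average over a period, a prime on a space its dual, and a subscript $\CC$ its complexification. The letter $c$ stands for positive constants.

\section{Function Spaces and their Basic Properties}
Time averages will lie in the Hilbert space
\[
\sX=\{u\in\cV:\dc u\in\dot H^{-1}\},\qquad \|u\|_\sX^2=\|\nabla u\|_2^2+\|\dc u\|_{-1}^2 .
\]
Let $\cV_\cc\subset\cV$ and $\sX_\cc\subset\sX$ be defined by the condition $\tau_u\in\R e_\cc$. Both subspaces are closed and have codimension two, since $\cC\subset\sX$ and $\tau_\varphi$ takes every value on $\cC$. Part (a) of the first lemma shows that $\sX$ is the space used in \cite{G}, with an equivalent norm.

\begin{lemma}\label{lem:X}
{\rm(a)} If $u\in\cV$ and $|(\dc u,\varphi)|\le C\|\nabla\varphi\|_2$ for all $\varphi\in\cC$, then $u\in\sX$ and $\|u\|_\sX\le c(C+\|\nabla u\|_2)$.

{\rm(b)} If $u\in\sX$, then $\langle\dc u,u\rangle=0$ and $\|u\|_4\le c\|u\|_\sX$.
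\end{lemma}

\begin{proof}
Let $u_j$ be obtained by restricting $\hat u$ to $1/j<|\xi|<j$.

(a) Fix $\chi\in C_0^\infty(\{|x|<3\})$ with $\chi=1$ for $|x|\le2$. Given a field $\psi\in C_0^\infty(\R^3)$, let $\psi_0$ be its average over $\{|x|<3\}$ and put $h=\curl(\chi(\psi-\psi_0))$. The Poincar\'e and Sobolev inequalities give $\|h\|_2+\|\nabla h\|_2\le c\|\nabla^2\psi\|_2$. Since $\curl\psi-h\in\cC$, we get
\[
|(\dc u,\curl\psi)|\le c(C+\|\nabla u\|_2)\|\nabla^2\psi\|_2 .
\]
By density this holds for $\psi\in W^{2,2}(\R^3)$. For $\psi=\Delta^{-2}\curl\dc u_j$ the left side equals $\|\dc u_j\|_{-1}^2$, while $\|\nabla^2\psi\|_2=\|\dc u_j\|_{-1}$. Now let $j\to\infty$.

(b) The identity is the limit of $(\dc u_j,u_j)=0$. For the inequality, write $x=(z,x')$ and $\xi=(\sigma,\xi')$, with the first coordinate along $e_\cc$. Then $\|u\|_\sX^2=\int m|\hat u|^2$, where $m=|\xi|^2+\sigma^2/|\xi|^2$. With $r=|\xi'|>0$, we have $m\ge\sigma^2+\frac12$ if $|\sigma|\ge r$, and $m\ge r^2+\sigma^2/(2r^2)$ otherwise. Hence $\int_\R d\sigma/m\le2\sqrt2\,\pi$. By Plancherel's theorem in $x'$ and the Schwarz inequality in $\sigma$,
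\[
\sup_z\|u_j(z,\cdot)\|_{L^2(\R^2)}^2\le\int_{\R^2}\Big(\int_\R|\hat u|\,d\sigma\Big)^2d\xi'\le c\|u\|_\sX^2 .
\]
Apply Ladyzhenskaya's planar inequality $\int|f|^4\le c\int|f|^2\int|\nabla f|^2$ to $f=u_j(z,\cdot)$ and integrate in $z$. This gives $\|u_j\|_4\le c\|u\|_\sX$. As $u_j\to u$ in $L^6$, Fatou's lemma completes the proof.
\end{proof}

The basic flow belongs to $\sX_\cc$. This follows from (a) and (F2), because \eqref{eq:weak} gives
\[
a(\dc v_\cc,\varphi)=(\nabla v_\cc-\lambda_\cc v_\cc\otimes v_\cc,\nabla\varphi)-\lambda_\cc\langle g,\varphi\rangle,\qquad\varphi\in\cC .
\]

For the oscillatory parts, let $\cH$ be the closure of $\cC$ in $L^2(\R^3)$, with scalar product $(\cdot,\cdot)_\cH$, and let
\[
\cZ=\{u\in\cV\cap\cH:u|_\Omega\in W^{2,2}(\Omega)\},\qquad\|u\|_\cZ=\|u\|_{W^{2,2}(\Omega)} .
\]
This norm controls the rigid motion in $\Omega_0$ through the trace. Define $P:L^2(\R^3)\to\cH$ by $(Pf,\varphi)_\cH=(f,\varphi)$ for $\varphi\in\cH$. Elements of $\dot H^{-1}$ are regarded as elements of $\cV'$ by restriction.

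For $u\in\cV$, let $Au\in\cV'$ be the functional $\varphi\mapsto(\nabla u,\nabla\varphi)$. If $u\in\cZ$ and $\varphi\in\cV\cap\cH$, then
\[
|(\nabla u,\nabla\varphi)|=\Big|-\int_\Omega\Delta u\cdot\varphi+2\int_{\partial\Omega}\varphi\cdot\mathbb D(u)n\Big|\le c\|u\|_\cZ\|\varphi\|_\cH ,
\]
since $\varphi$ is rigid in $\Omega_0$. So $(Au,\varphi)_\cH=(\nabla u,\nabla\varphi)$ also defines a bounded operator $A:\cZ\to\cH$, which is symmetric in $\cH$. By the Riesz theorem in $\cV\cap\cH$ and (F1), $A+1$ is a bijection of $\cZ$ onto $\cH$. Hence
\begin{equation}\label{eq:A}
\|u\|_\cZ\le c(\|Au\|_\cH+\|u\|_\cH),\qquad u\in\cZ .
\end{equation}

Let $\fH$ and $\fW$ be the spaces of $2\pi$-periodic functions of zero average in $L^2(\cH)$ and in $L^2(\cZ)\cap W^{1,2}(\cH)$, respectively. (They are called $\fH_\sharp$ and $\fW^2_\sharp$ in \cite{G}.) Our unknowns are the functions $u=\bar u+w$ in
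\[
\XX=\sX_\cc\oplus\fW .
\]
Both $\partial_s$ and $A$ map $\XX$ boundedly into $\cV'\oplus\fH$. The convective term is represented by
\[
\cB(u,v)=\overline{B(u,v)}+P\big(B(u,v)-\overline{B(u,v)}\big).
\]

\begin{lemma}\label{lem:B}
The bilinear map $\cB:\XX\times\XX\to\cV'\oplus\fH$ is bounded. Moreover,
\begin{equation}\label{eq:B}
\|B(u,v)\|_2+\|B(v,u)\|_2\le c\|u\|_\cZ^{3/4}\|u\|_\cH^{1/4}\|\nabla v\|_2,\qquad u\in\cZ,\ v\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|v\|_6+|\tau_v|\le c\|\nabla v\|_2$, the left side of \eqref{eq:B} is at most
\[
c(\|u\|_\infty+\|\nabla u\|_3+\|\nabla u\|_2)\|\nabla v\|_2 ,
\]
and \eqref{eq:B} follows from the Gagliardo--Nirenberg inequalities in $\Omega$. For $w\in\fW$ we have $\frac d{ds}\|\nabla w\|_2^2=2(Aw,\partial_sw)_\cH$, so that $\sup_s\|\nabla v(s)\|_2\le c\|v\|_\XX$ for $v\in\XX$. By \eqref{eq:B}, $B$ is therefore bounded from $\fW\times\XX$ and from $\XX\times\fW$ into $L^2(L^2)$. This controls the oscillatory part of $\cB$.

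For the average we use $\overline{B(u,v)}=B(\bar u,\bar v)+\overline{B(u-\bar u,v-\bar v)}$. For solenoidal $u$ the term $u\cdot\nabla v$ is a divergence, whence
\[
\|B(u,v)\|_{-1}\le\|u\|_4\|v\|_4+\|\tau_u\cdot\nabla v\|_{-1}.
\]
On $\sX_\cc\times\sX_\cc$ the last term equals $|\tau_u|\|\dc v\|_{-1}$, and on $\cZ\times\cZ$ it is at most $|\tau_u|\|v\|_2$. Both spaces embed in $L^4$, so $B$ is bounded from either product into $\dot H^{-1}$. This bounds the average.
\end{proof}

\section{On the Steady-State Branch}
Steady falls in $\sX_\cc$ are zeros of the polynomial map
\[
G(v,\lambda)=Av+\lambda B(v,v)-\lambda g\in\cV'.
\]
Its derivative in $v$ at $(v_\cc,\lambda_\cc)$ is $L_1=O+K$, where
\[
Ou=Au-a\,\dc u,\qquad Ku=\lambda_\cc(v_\cc\cdot\nabla u+u\cdot\nabla v_\cc-\tau_u\cdot\nabla v_\cc).
\]

\begin{lemma}\label{lem:O}
$O:\sX\to\cV'$ is an isomorphism.
\end{lemma}

\begin{proof}
Lemma \ref{lem:X}(b) gives $\langle Ou,u\rangle=\|\nabla u\|_2^2$, so $\|\nabla u\|_2\le\|Ou\|_{\cV'}$. Since $a\dc u=Au-Ou$, Lemma \ref{lem:X}(a) yields $\|u\|_\sX\le c\|Ou\|_{\cV'}$. Thus $O$ is injective with closed range. If $\varphi\in\cV$ annihilates the range, then $a(\dc\varphi,u)=-(\nabla\varphi,\nabla u)$ for all $u\in\cC$. Hence $\varphi\in\sX$ by Lemma \ref{lem:X}(a), and $\|\nabla\varphi\|_2^2=\langle O\varphi,\varphi\rangle=0$.
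\end{proof}

\begin{lemma}\label{lem:K}
$K$ is compact from $\sX_\cc$ to $\dot H^{-1}$, and from $\cZ$ to $L^2(\R^3)$.
\end{lemma}

\begin{proof}
In both cases the term $\tau_u\cdot\nabla v_\cc$ is bounded and of finite rank. For $h\in C_0^\infty(\R^3)$, Rellich's theorem shows that $u\mapsto\Div(h\otimes u+u\otimes h)$ is compact from $\sX_\cc$ to $\dot H^{-1}$, and that $u\mapsto h\cdot\nabla u+u\cdot\nabla h$ is compact from $\cZ$ to $L^2$. These maps differ in norm from $u\mapsto v_\cc\cdot\nabla u+u\cdot\nabla v_\cc$ by at most $c\|v_\cc-h\|_4$ and $c\|\nabla(v_\cc-h)\|_2$, respectively. Each of these quantities can be made arbitrarily small.
\end{proof}

Since $\sX_\cc$ has codimension two in $\sX$, the operator $L_1:\sX_\cc\to\cV'$ is Fredholm of index $-2$. Consequently $L_1:\sX_\cc\to\cT'$ has index $0$ for every closed subspace $\cT\subset\cV$ of codimension two. The first hypothesis of \cite{G} is
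\begin{equation}\tag{$\cH1$}\label{H1}
L_1\text{ is injective on }\sX_\cc .
\end{equation}
As explained in the Introduction, it has two readings. We treat them together by a choice of the test space $\cT$.
\begin{itemize}
\item[(I)] The target of $L_1$ is $\cV_\cc'$. This is the convention of \cite{GaJMP}, and it gives the index $0$ asserted in \cite[Theorem 4.2]{G}. We take $\cT=\cV_\cc$.
\item[(II)] The target is $\cV'$, as printed in \cite{G}. We take for $\cT$ the range of $L_1$, carried into $\cV$ by the Riesz isomorphism.
\end{itemize}
In either case \eqref{H1} makes $L_1:\sX_\cc\to\cT'$ injective of index $0$. The analytic implicit function theorem then gives the following result.

\begin{theorem}\label{thm:steady}
Under \eqref{H1}, $L_1:\sX_\cc\to\cT'$ is an isomorphism. Near $(v_\cc,\lambda_\cc)$, the solutions of the equation $G(v,\lambda)=0$ in $\cT'$ form an analytic curve $\lambda\mapsto v_\lambda\in\sX_\cc$, with $v_{\lambda_\cc}=v_\cc$.
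\end{theorem}

From now on we assume \eqref{H1}, and all equations are read in $\YY=\cT'\oplus\fH$ unless otherwise stated.

\section{On the Linearized Operator at Non-Zero Frequencies}
The linearization at $v_\lambda$ is
\[
L(\lambda)=A+\lambda\cB(v_\lambda,\cdot)+\lambda\cB(\cdot,v_\lambda):\XX\to\YY .
\]
On $\fW$ it acts at each time through the operator
\[
L_2(\lambda)=A+\lambda P\big(B(v_\lambda,\cdot)+B(\cdot,v_\lambda)\big):\cZ\to\cH .
\]
Both depend analytically on $\lambda$, by Lemma \ref{lem:B}. We put
\[
L_2=L_2(\lambda_\cc)=A-aP\dc+PK,\qquad S=\frac{dL_2}{d\lambda}(\lambda_\cc).
\]

\begin{lemma}\label{lem:res}
For real $\eta\ne0$, the operator $L_2-\ii\eta:\cZ_\CC\to\cH_\CC$ is Fredholm of index $0$. For all large $|\eta|$, with $c$ independent of $\eta$,
\begin{equation}\label{eq:res}
\|u\|_\cZ+|\eta|\|u\|_\cH\le c\|(L_2-\ii\eta)u\|_\cH .
\end{equation}
\end{lemma}

\begin{proof}
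On $(\cV\cap\cH)_\CC$ consider the sesquilinear form
\[
q(u,\varphi)=(\nabla u,\nabla\varphi)-a(\dc u,\varphi)-\ii\eta(u,\varphi)_\cH .
\]
Since $(\dc u,u)$ is imaginary, we have $\|\nabla u\|_2^2\le|q(u,u)|$ and $|\eta|\|u\|_\cH^2\le|q(u,u)|+a\|\nabla u\|_2\|u\|_2$. Hence $\|\nabla u\|_2^2+\|u\|_\cH^2\le c_\eta|q(u,u)|$. By the Lax--Milgram lemma and (F1), $A-aP\dc-\ii\eta$ is an isomorphism of $\cZ_\CC$ onto $\cH_\CC$. As $PK$ is compact, the first claim follows.

Let $E$ be the left side of \eqref{eq:res}, with $|\eta|\ge1$. By symmetry, $\|(A-\ii\eta)u\|_\cH^2=\|Au\|_\cH^2+\eta^2\|u\|_\cH^2$. So \eqref{eq:A} and then \eqref{eq:B} give
\[
E\le c\|(A-\ii\eta)u\|_\cH\le c\|(L_2-\ii\eta)u\|_\cH+c|\eta|^{-1/4}E .
\]
For large $|\eta|$ the last term is absorbed.
\end{proof}

The second hypothesis of \cite{G} is
\begin{equation}\tag{$\cH2$}\label{H2}
\begin{gathered}
\nu_0=\ii\zeta_0\ne0\text{ is a simple, purely imaginary eigenvalue of }L_2,\\
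\text{and }k\nu_0\text{ is in the resolvent set of }L_2\text{ for }k=2,3,\dots
\end{gathered}
\end{equation}
By conjugation we may assume $\zeta_0>0$. Simplicity means that the kernel of $L_2-\nu_0$ is spanned by a normalized vector $w_0$ that is not in its range. By Lemma \ref{lem:res} this range is closed and of codimension one. It is thus the kernel of a bounded linear functional $\ell$ on $\cH_\CC$ with $\ell(w_0)=1$, and
\begin{equation}\label{eq:one}
L_2-\nu_0:\cZ_\CC\cap\ker\ell\to\ker\ell\quad\text{is an isomorphism.}
\end{equation}
By \eqref{eq:one}, the implicit function theorem solves $(L_2+\mu S-\nu)(w_0+z)=0$ for $z\in\cZ_\CC\cap\ker\ell$ and $\nu\in\CC$ as analytic functions of $\mu$ near $0$. This defines the eigenvalue $\nu(\mu)$ with $\nu(0)=\nu_0$. Differentiating and applying $\ell$, we find $\nu'(0)=\ell(Sw_0)$. The last hypothesis is
\begin{equation}\tag{$\cH3$}\label{H3}
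\re\nu'(0)\ne0 .
\end{equation}

Expand each $f$ in $\XX$ or $\YY$ as $f=\bar f+\re\sum_{k\ge1}f^{(k)}\ee^{-\ii ks}$, and set
\[
\Lambda f=\ell(f^{(1)}),\qquad w_1=\re(w_0\ee^{-\ii s}),\qquad Q=\zeta_0\partial_s+L(\lambda_\cc).
\]
The map $\Lambda$ is real-linear and bounded, with values in $\CC$. It satisfies $\Lambda w_1=1$ and $\Lambda[f(\cdot+\theta)]=\ee^{-\ii\theta}\Lambda f$. Let $\XX_0$ and $\YY_0$ be its kernels in $\XX$ and $\YY$.

\begin{theorem}\label{thm:Q}
Under \eqref{H1} and \eqref{H2}, we have $Qw_1=0$ and $\Lambda Q=0$, and $Q:\XX_0\to\YY_0$ is an isomorphism.
\end{theorem}

\begin{proof}
$Q$ acts as $L_1$ on the average and as $L_2-k\nu_0$ on the $k$-th coefficient. This gives the two identities. For $f\in\YY_0$, the equations $Qu=f$, $\Lambda u=0$ can be solved uniquely and boundedly for each coefficient: for $\bar u$ by Theorem \ref{thm:steady}, for $u^{(1)}$ by \eqref{eq:one}, and for $u^{(k)}$, $k\ge2$, by \eqref{H2}. By \eqref{eq:res}, the constant in
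\[
\|u^{(k)}\|_\cZ^2+k^2\|u^{(k)}\|_\cH^2\le c\|f^{(k)}\|_\cH^2
\]
can be taken independent of $k\ge1$. Summing over $k$, Parseval's identity gives $u\in\XX_0$ and $\|u\|_\XX\le c\|f\|_\YY$.
\end{proof}

\section{Sufficient Conditions for Hopf Bifurcation}
With $v=v_\lambda+u$, $\lambda=\lambda_\cc+\mu$ and $s=\zeta t$, problem \eqref{eq:weak} becomes
\begin{equation}\label{eq:main}
\zeta\partial_su+L(\lambda)u+\lambda\cB(u,u)=0\quad\text{in }\YY,\qquad u=\bar u+w\in\XX .
\end{equation}
The average and the oscillatory part of \eqref{eq:main} are the weak forms of the systems (7.1) and (7.2) of \cite{G}, which are written there as the operator equations (7.8). We can now prove the main result, \cite[Theorem 7.1]{G}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}.

{\rm(a) Existence.} For real $\eps$ near $0$ there is an analytic family
\[
\big(\bar u(\eps),w(\eps),\zeta(\eps),\mu(\eps)\big)\in\sX_\cc\times\fW\times\R_+\times\R
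\]
of solutions of \eqref{eq:main} such that
\[
\big(\bar u(\eps),\,w(\eps)-\eps w_1,\,\zeta(\eps)-\zeta_0,\,\mu(\eps)\big)=O(\eps^2).
\]

{\rm(b) Uniqueness.} Every solution of \eqref{eq:main} with $u\ne0$ in a suitable neighborhood of $(0,0,\zeta_0,0)$ is a time translate of a member of this family.

{\rm(c) Parity.} The functions $\zeta$ and $\mu$ are even. Unless $\mu\equiv0$, the bifurcation is therefore either subcritical or supercritical.
\end{theorem}

\begin{proof}
We look for $u=\eps U$, with $U=w_1+y$ and $y\in\XX_0$. For $\eps\ne0$, equation \eqref{eq:main} is equivalent to
\[
F(\eps;y,\zeta,\mu):=\zeta\partial_sU+L(\lambda_\cc+\mu)U+\eps(\lambda_\cc+\mu)\cB(U,U)=0 .
\]
The map $F$ is analytic and vanishes at $(0;0,\zeta_0,0)$. Its derivative there in the last three variables is
\[
(y,\alpha,\beta)\in\XX_0\times\R^2\ \longmapsto\ Qy+\alpha\,\partial_sw_1+\beta\,Sw_1\in\YY .
\]
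Equating this to $f\in\YY$ and applying $\Lambda$ gives $-\ii\alpha+\beta\nu'(0)=\Lambda f$. By \eqref{H3} there is exactly one real solution $(\alpha,\beta)$, and Theorem \ref{thm:Q} then provides exactly one $y$. The derivative is thus an isomorphism. By the implicit function theorem, the zeros of $F$ near $(0;0,\zeta_0,0)$ form an analytic curve $(y,\zeta,\mu)(\eps)$.

The isometry $(Jf)(s)=-f(s+\pi)$ fixes $w_1$, preserves $\XX_0$, and satisfies
\[
F(-\eps;Jy,\zeta,\mu)=JF(\eps;y,\zeta,\mu).
\]
By uniqueness of the curve, $\zeta$ and $\mu$ are even. An even analytic function that is not identically zero has a fixed sign for small $\eps\ne0$. This proves (c), and also (a), with $u(\eps)=\eps w_1+\eps y(\eps)$.

For (b), let $u\ne0$ solve \eqref{eq:main} with $\|u\|_\XX+|\zeta-\zeta_0|+|\mu|<\delta$. After a time translation, $\eps:=\Lambda u$ is real and nonnegative. Then $u-\eps w_1\in\XX_0$, and
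\[
Q(u-\eps w_1)=(\zeta_0-\zeta)\partial_su+\big(L(\lambda_\cc)-L(\lambda)\big)u-\lambda\cB(u,u).
\]
Theorem \ref{thm:Q} gives $\|u-\eps w_1\|_\XX\le c\delta\|u\|_\XX$. For small $\delta$ it follows that $\|u\|_\XX\le2\eps\|w_1\|_\XX$. Hence $0<\eps\le c\delta$, and $y=u/\eps-w_1$ satisfies $\|y\|_\XX\le c\delta$. So $(\eps;y,\zeta,\mu)$ is a zero of $F$ close to $(0;0,\zeta_0,0)$, and it lies on the curve.
\end{proof}

\section{On the Two Remaining Equations for the Mean Flow}
So far the averaged equation has been tested on $\cT$. Testing it on all of $\cV$ adds two scalar equations, which in case (I) express the balance of the mean forces perpendicular to $e_\cc$. They can be recovered by symmetry.

\begin{theorem}\label{thm:sym}
Assume \eqref{H1}--\eqref{H3}. In case {\rm(II)}, assume also that $e_\cc$ is parallel to $e_1$. Then $v_\lambda$ is a vertical, axisymmetric steady fall for $\lambda$ near $\lambda_\cc$, and Theorem \ref{thm:main} holds with $\cV'\oplus\fH$ in place of $\YY$.
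\end{theorem}

\begin{proof}
Let the rotations $R$ about $e_\cc$ act on fields by $(Ru)(x)=Ru(R^{-1}x)$, and on functionals by duality. On the spaces of Section 2 this action is isometric and strongly continuous, and it commutes with $A$, $B$, $P$ and $\dc$. Hence $G(Rv_\cc,\lambda_\cc)=\lambda_\cc(Rg-g)$. This functional always vanishes on $\cV_\cc$, and it is zero if $e_\cc$ is parallel to $e_1$. So it vanishes on $\cT$. The local uniqueness in Theorem \ref{thm:steady} gives $Rv_\cc=v_\cc$ for small rotations, and hence for all. Therefore $Rg=g$, that is, the fall is vertical. Moreover, $R$ commutes with $L_1$ and $L_2$ and preserves $\cT$. By local uniqueness again, $Rv_\lambda=v_\lambda$.

Since $\nu_0$ is simple, for each $R$ there is a real $\theta$ with $Rw_0=\ee^{\ii\theta}w_0$ and $\ell\circ R=\ee^{\ii\theta}\ell$. The isometry $f\mapsto Rf(\cdot+\theta)$ fixes $w_1$, preserves $\XX_0$, and commutes with $F(\eps;\cdot,\zeta,\mu)$. By uniqueness it fixes $y(\eps)$. Thus a rotation of $u(\eps)$ is just a time translation. It follows that, both for $v=v_\lambda$ and for $v=v_\lambda+u(\eps)$ with $\lambda=\lambda_\cc+\mu(\eps)$, the residual
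\[
r=A\bar v+\lambda\overline{B(v,v)}-\lambda g\in\cV'
\]
is invariant under rotations. It vanishes on $\cT$, and we have to show that $r=0$.

The invariant fields in $\sX$ form a closed subspace $\sX_*$. It is contained in $\sX_\cc$, because $Ru=u$ implies $R\tau_u=\tau_u$. The operator $I+O^{-1}K$ maps $\sX_*$ to itself and is injective by \eqref{H1}. By Lemma \ref{lem:K} and the Fredholm alternative, it is onto. Since $O^{-1}r\in\sX_*$, we obtain $r=L_1z$ for some $z\in\sX_\cc$. As $r$ vanishes on $\cT$, Theorem \ref{thm:steady} gives $z=0$, and so $r=0$. This proves (a) in $\cV'\oplus\fH$. Parts (b) and (c) carry over, because a solution in $\cV'\oplus\fH$ is also a solution in $\YY$.
\end{proof}

\begin{remark}\label{rem:last}
The proof shows that \eqref{H1} in reading (I) forces the fall to be vertical. The only case outside Theorem \ref{thm:sym} is reading (II) with an oblique fall. In that case \cite{G} derives both the periodic branch and the steady branch needed to state \eqref{H3} from the surjectivity of $L_1:\sX_\cc\to\cV'$, which fails because the index is $-2$. If a branch of steady falls through $v_\cc$ with constant direction does exist, it must be $v_\lambda$. Theorem \ref{thm:main} then shows that all small nontrivial periodic solutions in $\XX$ lie, up to time translation, on one analytic curve with the stated parity. A point of this curve solves the full system exactly when the two remaining components of $r$ vanish. We do not claim that they do, since no symmetry keeps the angle of an oblique fall constant.
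\end{remark}

\end{document}
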